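# Fully localised solitary waves of every amplitude for the full-dispersion Kadomtsev–Petviashvili equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fully localised solitary waves of the full-dispersion KP equation have so far been constructed only at small amplitude, and only for Bond numbers $\beta\ne\frac13$. We prove that for every $\beta>0$ there is a connected set of smooth fully localised solitary waves on which the amplitude takes every value in $(0,\infty)$. We also show that the sharp decay rate of these waves, and of those known before, is $r^{-2}\log r$.

## 1. Introduction

The full-dispersion Kadomtsev–Petviashvili equation $u_t+m(D)u_x+2uu_x=0$ was introduced by Lannes [12]. Its symbol is
$$m(k)=\ell(|k|)\,g(k_2/k_1),\qquad \ell(r)=\Big((1+\beta r^2)\frac{\tanh r}{r}\Big)^{1/2},\qquad g(s)=(1+2s^2)^{1/2}.$$
A *fully localised solitary wave* of speed $c\in\mathbb R$ is a real nonzero solution of
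$$(m(D)-c)u+u^2=0\quad\text{on }\mathbb R^2 \tag{1}$$
that tends to zero at infinity. Its *amplitude* is $\|u\|_\infty$. Put $c_0=\min\ell$. If $\beta\ge\frac13$, then $c_0=1$ and the minimum is attained only at $r=0$. If $0<\beta<\frac13$, then $0<c_0<1$.

### Previous results

To my knowledge, the known existence results are the following.

- Ehrnström and Groves [8, Theorem 1.1] proved that for $\beta>\frac13$ and small $\varepsilon>0$ there is a solitary wave in $H^\infty$ with speed $1-\varepsilon^2$. They state that it decays polynomially, without giving a rate.
- Ehrnström, Groves and Nilsson [10] constructed small waves of Davey–Stewartson type for $0<\beta<\frac13$ and $c$ close to $c_0$.
- Ehrnström and Groves [9] recently improved [8]. For $\beta>\frac13$ and small $\varepsilon$, each nondegenerate symmetric KP-I lump $\zeta$ gives a wave $\varepsilon^2\zeta(\varepsilon x,\varepsilon^2y)+o(\varepsilon^2)$.

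All these results are perturbative, and there are two obstacles to a global theory. First, $m$ has order $\frac12$, so the quadratic part of the energy does not control $\int u^3$. Second, the waves change sign. The maximum principle arguments used for the global branch of the one-dimensional Whitham equation [14] are therefore unavailable.

### New results

**Theorem 1.** *Let $\beta>0$. There is a set $\mathcal C$ of solitary waves $(c,u)$, with $u,\ m(D)u\in H^\infty(\mathbb R^2)$, which is connected in $\mathbb R\times H^s$ for every $s$ and satisfies*
$$\{\|u\|_\infty:(c,u)\in\mathcal C\}=(0,\infty).$$
*It has the following further properties.*

*(a) Each $u$ is even in $x$ and in $y$, has $\hat u<0$ a.e., and satisfies $u(0,0)=-\|u\|_\infty$.*

*(b) The speeds satisfy $\max\{c_0-\|u\|_\infty,\,-8\sqrt{1+\beta}\}<c<c_0$. If $\beta\le6$, then $c>0$ on all of $\mathcal C$.*

*(c) Given $a>0$, every $c<c_0$ sufficiently close to $c_0$ is the speed of a wave in $\mathcal C$ of amplitude less than $a$.*

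*(d) If $\beta\ge\frac13$, the action $\frac16\int u\,(m(D)-c)u$ is bounded on $\mathcal C$.*

**Theorem 2.** *Let $\beta>0$ and $c<c_0$, and let $u\in H^2(\mathbb R^2)$ be a real nonzero solution of (1). Then $u,\ m(D)u\in H^\infty$ and, with $r^2=x^2+y^2$,*
$$|u(x,y)|\le C_u\frac{\log(2+r)}{1+r^2},\qquad \limsup_{|x|\to\infty}\frac{x^2u(x,0)}{\log|x|}>0 .$$

These theorems contain [8, Theorem 1.1], remove the restriction to small amplitude, and cover the critical Bond number $\beta=\frac13$. Theorem 2 also applies to the waves of [8, 9, 10]. It shows that they decay more slowly than KP-I lumps, which are $O(r^{-2})$ [7].

The definition in [8] requires $c>0$. By (b), this holds at all amplitudes if $\beta\le6$, and at amplitudes up to $1$ if $\beta>6$. For $\beta>6$ I do not determine the sign of $c$ at larger amplitudes. By connectedness, either all speeds on $\mathcal C$ are positive, or $\mathcal C$ contains waves of every speed in $(0,1)$.

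### Method

We seek solutions whose Fourier transform has one sign. At such a solution the linearised operator is nonnegative on odd functions (Lemma 4). Testing this with differences of translates gives an energy bound and compactness in terms of the amplitude alone. A Liouville argument keeps $c$ away from $c_0$, and we then continue in the amplitude.

Fixed-point methods in cones were used for travelling waves in [3, 6], and Fourier positivity was used in spectral problems in [1, 5]. Deriving estimates from a stability inequality is in the spirit of [11].

## 2. Setting

Constants may depend on $\beta$. In Sections 2–6, other dependencies are shown by subscripts or stated. We write $\langle\cdot,\cdot\rangle$ for the real $L^2$ pairing, and put $m=+\infty$ on the null set $k_1=0$. Write
$$u(X)=-\int f(k)e^{ik\cdot X}dk,\qquad n=m-c_0\ge0,\qquad \mu=c_0-c,\qquad L=L_\mu=n+\mu .$$
Then (1) becomes
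$$L_\mu f=f*f. \tag{2}$$

Let $\mathcal P$ be the cone of nonnegative integrable functions that are even in each variable. For $f\in\mathcal P$ we have $\|u\|_\infty=-u(0)=A$, where $A=A(f):=\int f$. Define
$$\mathcal S=\{(\mu,f):\ \mu>0,\ 0\ne f\in\mathcal P\cap L^2,\ (2)\text{ holds}\}\subset\mathbb R\times(L^1\cap L^2).$$
Integrating (2) shows that
$$0<\mu<A\quad\text{on }\mathcal S. \tag{3}$$

### The symbol

The function $\ell$ is even, positive and real-analytic on $\mathbb R$. It satisfies $\ell\asymp(1+|r|)^{1/2}$ and $|\ell^{(j)}|\le C_j(1+|r|)^{1/2-j}$. Hence the set
$$Z=\{(r,0):r\in\mathbb R,\ \ell(r)=c_0\}$$
is finite, and $n$ has a positive lower bound outside each neighbourhood of $Z$.

Fix $\omega\ge0$ with $\ell(\omega)=c_0$. Thus $\omega=0$ exactly when $c_0=1$. For $t>0$ put
$$d_t=1-c_0+t,\qquad R_t=\{|k_1|\le\sqrt t,\ |k_2|\le\sqrt{t\,d_t}\},\qquad B_t=(\omega+2\sqrt t,0)+R_t .$$
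Throughout, $M\ge1$. For $0<t\le M$ and $k\in B_t$ we have
$$(|k|-\omega)^2\le C_Mt,\qquad \frac{k_2^2}{k_1^2}\le\frac{t\,d_t}{(\omega+\sqrt t)^2}\le C_Mt .$$
Therefore
$$n\le C_Mt\ \text{ on }B_t,\qquad |B_t|=4t\sqrt{d_t}. \tag{4}$$

**Lemma 3.** *Let $F\ge0$ be even, integrable and nonzero. Suppose $F>0$ a.e. on $U=\{F*F>0\}$. Then $F>0$ a.e., and $F*F$ has a positive lower bound on each compact set.*

*Proof.* The function $F*F$ is lower semicontinuous, being the increasing limit of the continuous functions $\min(F,j)*\min(F,j)$. It is positive at $0$, so $U$ is an open neighbourhood of $0$. The hypothesis gives $U+U\subset U$. Hence $U=\mathbb R^2$. ∎

### A regularised equation

Fix $\gamma\in\mathcal P\cap C_c(\{k_1\ne0\})$ with $\int\gamma=1$. Let $\rho_\varepsilon(k)=\varepsilon^{-2}e^{-\pi|k|^2/\varepsilon^2}$, and let $\rho_0$ be the Dirac mass at $0$. An *$M$-admissible solution* is a function $f\in\mathcal P\cap L^2$, together with parameters $\varepsilon,\mu,\tau$, such that
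$$f=\frac{\rho_\varepsilon*f*f}{L_\mu}+\tau\gamma,\qquad \varepsilon\ge0,\quad \tau\ge0,\quad 0<\mu\le M,\quad 0<A\le M. \tag{5}$$
By (3), elements of $\mathcal S$ with $A\le M$ are $M$-admissible, with $\varepsilon=\tau=0$.

For an admissible solution we write
$$V=\rho_\varepsilon*f,\qquad w=V*f,\qquad q=L^{1/2}f,\qquad Q=\int q^2,\qquad e=\tau\int L\gamma f .$$
We have $w\le\|f\|_2^2$ and $\tau\le A$. It follows that
$$w\le Lf,\qquad Q=\langle w,f\rangle+e<\infty,\qquad e+\int Lf\le C_M. \tag{6}$$
Moreover $f>0$ a.e. This is clear if $\varepsilon>0$, and follows from Lemma 3 if $\varepsilon=0$.

## 3. Stability on odd functions

In this section $f$ is an $M$-admissible solution.

**Lemma 4.** *Let $\varphi$ be real with $\int L\varphi^2<\infty$. Then $\langle V*\varphi,\varphi\rangle\le\int L\varphi^2$. If $\varphi(-k)=-\varphi(k)$, then*
$$2\langle V*\varphi,\varphi\rangle\le\int L\varphi^2. \tag{7}$$

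*Proof.* Consider the finite measure
$$d\Pi=\rho_\varepsilon(k+k'+k'')f(k)f(k')f(k'')\,dk\,dk'\,dk''.$$
For $\varepsilon=0$ this means $f(k)f(k')f(k+k')\,dk\,dk'$ on the subspace $k+k'+k''=0$. The measure is invariant under permutations of $k,k',k''$. Its two-point marginal has density $f(k)f(k')V(k+k')$. Its one-point marginal has the even density $fw\le Lf^2$.

Put $\xi=\varphi/f$ and $I=\int\xi(k)^2d\Pi\le\int L\varphi^2$. The Cauchy–Schwarz inequality gives
$$\langle V*\varphi,\varphi\rangle=\int\xi(k)\xi(-k')\,d\Pi\le I.$$
If $\varphi$ is odd, so is $\xi$, and
$$0\le\int\big(\xi(k)+\xi(k')+\xi(k'')\big)^2d\Pi=3I-6\langle V*\varphi,\varphi\rangle .\qquad∎$$

The first inequality is Schur's test. The second is the familiar lower bound $-\frac12$ for the correlation of three exchangeable random variables.

Take $\varphi=1_{B_t}$ in the first inequality. Since $|B_t\cap(B_t+h)|\ge|B_t|/4$ for $h\in R_t$, (4) gives
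$$\int_{R_t}V\le C_M(t+\mu),\qquad 0<t\le M. \tag{8}$$

For $h\in\mathbb R^2$ and $0<\theta\le1$ define the symmetric set
$$E_\mu(h,\theta)=\{k:\ k_1\ne0,\ \ L_\mu(k+jh)\le(1+\theta)L_\mu(k)\text{ for }j=\pm1,\pm2\}.$$

**Lemma 5.** *Let $E=E_\mu(h,\theta)$ and $Q_h=\int_{E^c}q^2$. Then*
$$(q*q)(2h)\ge(1-2\theta)Q-6\sqrt{QQ_h}-2e. \tag{9}$$
*Equivalently,*
$$\|q(\cdot+2h)-q\|_2^2\le4\theta Q+12\sqrt{QQ_h}+4e. \tag{10}$$

*Proof.* For a function $F$ write $F_\pm=F(\cdot\pm h)$. Put
$$\kappa=\sqrt{1+\theta},\qquad p=f1_E,\qquad \Gamma=\langle q_+,q_-\rangle=(q*q)(2h).$$
We apply (7) to the odd function $\varphi=p_+-p_-$.

Where $p_+>0$ we have $L\le\kappa^2L_+$ and $L_-\le\kappa^2L_+$. The same holds with the signs exchanged. We claim that
$$L\varphi^2\le\kappa^2(L_+p_+^2+L_-p_-^2)-2\kappa\sqrt{L_+L_-}\,p_+p_-\quad\text{a.e.}$$
This is immediate where $p_+p_-=0$. Elsewhere it follows from $L\le\kappa^2\min(L_+,L_-)$ and $\sqrt{L_+L_-}\le\kappa\min(L_+,L_-)$. Since $\langle(q1_E)_+,(q1_E)_-\rangle\ge\Gamma-2\sqrt{QQ_h}$, integration gives
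$$\int L\varphi^2\le2\kappa^2Q-2\kappa\Gamma+4\kappa\sqrt{QQ_h}.$$

Next, $\langle V*\varphi,\varphi\rangle=2\langle V*p,p\rangle-2\langle V*p_+,p_-\rangle$. As $V\ge0$ and $0\le p\le f$, (6) gives
$$\langle V*p,p\rangle\ge\langle w,f\rangle-2\langle w,f-p\rangle\ge Q-e-2Q_h,$$
$$\langle V*p_+,p_-\rangle\le\int L_+f_+p_-\le\kappa\Gamma .$$
Inserting these three estimates in (7), we obtain
$$2\kappa\Gamma\ge2(1-\theta)Q-4e-8Q_h-4\kappa\sqrt{QQ_h}.$$
This implies (9), because $Q_h\le Q$ and $(1-\theta)/\kappa\ge1-2\theta$. Finally, the left side of (10) equals $2Q-2\Gamma$. ∎

## 4. Good translations

The symbol is singular along $k_1=0$ and has direction-dependent limits at the origin. To handle this, we average over translations $h$ lying in a thin sector and spread over many scales.

**Lemma 6.** *Let $0<\mu\le M$ and $0<\theta\le1$. There is a probability density $\sigma=\sigma_{\mu,\theta}\in C_c(\{h_1>0\})$ such that*
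$$\int_{\{h:\ k\notin E_\mu(h,\theta)\}}\sigma(h)\,dh\le\theta\qquad\text{whenever }k_1\ne0, \tag{11}$$
$$\sigma(h)L_\mu(2h)\le C_{M,\theta}\,\mu^{-1}1_{R_\mu}(2h). \tag{12}$$

*Proof.* Write $d=d_\mu$, so that $\mu\le d\le M+1$. We shall choose $\eta\in(0,\frac14]$ and $N\ge1$ depending only on $M$ and $\theta$. Let
$$H=\{e^{-N}\eta\sqrt\mu<h_1<\eta\sqrt\mu,\ \ |h_2|<\eta\sqrt d\,h_1\},\qquad \sigma_0(h)=\frac{1_H(h)}{2N\eta\sqrt d\,h_1^2}.$$
Then $\sigma_0$ is a probability density under which $\log h_1$ is uniformly distributed on an interval of length $N$. Take any probability density $\sigma\in C_c(H)$ with $\sigma\le2\sigma_0$.

For $h\in H$ we have $2h\in R_\mu$ and $|h|\le C_M\eta\sqrt\mu$. Also
$$L(2h)=\ell(2|h|)g(h_2/h_1)-1+d\le C_Md .$$
Since $\sigma\le C_{\eta,N}/(\mu\sqrt d)$, this proves (12).

To prove (11), write
$$L(k)=\alpha(k)^2+\ell(|k|)\psi(s)^2,\qquad s=|k_2/k_1|,$$
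where $\alpha(k)=(\ell(|k|)-c_0+\mu)^{1/2}$ and $\psi=(g-1)^{1/2}$. We use three facts.

- The function $\log\ell$ is Lipschitz.
- The function $\alpha$ is Lipschitz uniformly in $\mu$, because $|\ell'|^2\le2\|\ell''\|_\infty(\ell-c_0)$.
- We have $\psi(\lambda s+s_0)\le\lambda\psi(s)+s_0$ for $\lambda\ge1$ and $s,s_0\ge0$. Indeed, $\psi(s)/s=(2/(g(s)+1))^{1/2}$ is decreasing and at most $1$.

Fix $k$ with $k_1\ne0$. Let $h\in H$ satisfy $h_1\notin(\eta|k_1|,2|k_1|)$, and let $k'=k+jh$ with $j\in\{\pm1,\pm2\}$. Whether $h_1\le\eta|k_1|$ or $h_1\ge2|k_1|$, we have
$$|k_1'|\ge(1-2\eta)|k_1|,\qquad |k_1'|\ge\tfrac12\max(h_1,|k_1|).$$
Therefore
$$s':=|k_2'/k_1'|\le(1+4\eta)s+4\eta\sqrt d\,b,\qquad b=\min(1,h_1/|k_1|).$$

We claim that $db^2\le C_ML(k)$. If $c_0=1$, this follows from $d=\mu\le L$. If $c_0<1$, then $0\notin Z$, so $n$ has a positive lower bound on some strip $|k_1|<r_1$. Outside that strip, $b^2\le\mu/r_1^2\le L/r_1^2$. This proves the claim. Since $\ell(|k|)\le L(k)+1$, we also get $\ell(|k|)db^2\le C_ML(k)$.

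As $\psi$ is increasing on $[0,\infty)$, the three facts now give
$$\alpha(k')\le\alpha(k)+C_M\eta\sqrt{L(k)},$$
$$\sqrt{\ell(|k'|)}\,\psi(s')\le\sqrt{\ell(|k|)}\,\psi(s)+C_M\eta\sqrt{L(k)}.$$
Hence $L(k')\le(1+C_M\eta)L(k)$. Choose $\eta$ so that $C_M\eta\le\theta$. Then $k\in E_\mu(h,\theta)$ for all these $h$. The remaining $h$ have $\sigma$-probability at most $2N^{-1}\log(2/\eta)$, which is at most $\theta$ for large $N$. ∎

## 5. A priori estimates

**Proposition 7 (energy bounds).** *Let $f$ be an $M$-admissible solution.*

*(a) For $0<t\le1$,*
$$Q\le C_{M,t}+100\int_{\{L<t\}}q^2 .$$

*(b) For $0<\theta\le1$ there is $\varepsilon_0(M,\theta,\mu)>0$ such that, if $\varepsilon\le\varepsilon_0$ and $\lambda\ge1$, then*
$$\int_{\{L<\lambda\}}q^2\le6\theta^{1/4}Q+C_{M,\theta}\lambda .$$
*If $\varepsilon=\tau=0$, this holds without the assumption $A\le M$.*

*(c) There is $\varepsilon_1(M,\mu)\in(0,\mu]$ such that $Q\le C_M$ whenever $\varepsilon\le\varepsilon_1(M,\mu)$.*

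The constant in (c) does not depend on $\mu$. This is what the next proposition needs.

*Proof.* (a) Let $\theta=1/400$ and $Q_<=\int_{\{L<t\}}q^2$. If $k\in E_t(h,\theta)$ and $L_\mu(k)\ge t$, then
$$L_\mu(k+jh)-L_\mu(k)\le\theta(n(k)+t)\le2\theta L_\mu(k),\qquad j=\pm1,\pm2,$$
so $k\in E_\mu(h,2\theta)$.

Apply (9) with $2\theta$ in place of $\theta$, and average against $\sigma=\sigma_{t,\theta}$. By (11), the average of $Q_h$ is at most $\theta Q+Q_<$. Jensen's inequality and (6) give
$$0.69\,Q-6\sqrt{QQ_<}-2e\le\int\sigma(h)(q*q)(2h)\,dh\le\|\sigma\|_\infty\|q\|_1^2\le\|\sigma\|_\infty A\int Lf\le C_{M,t}.$$
Now use $6\sqrt{QQ_<}\le0.19\,Q+48\,Q_<$ and $e\le C_M$.

(b) Let $\sigma=\sigma_{\mu,\theta}$ and $\tilde\sigma(k)=\frac14\sigma(k/2)$. Both $\tilde\sigma$ and $\tilde\sigma L$ are continuous with compact support. Choose $\varepsilon_0$ so that, for $\varepsilon\le\varepsilon_0$, convolution with $\rho_\varepsilon$ changes each of them by at most $M^{-2}$ in the supremum norm. Then (6), (12) and (8) give
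$$\int\sigma(h)(f*f)(2h)\,dh\le\langle\tilde\sigma,w\rangle+1\le\langle\tilde\sigma L,f\rangle+1\le\langle\tilde\sigma L,V\rangle+2\le C_{M,\theta}. \tag{13}$$

On $\{L<\lambda\}\cap E_\mu(h,\theta)$ we have $q\,q(\cdot+2h)\le\sqrt2\,\lambda f\,f(\cdot+2h)$. Hence
$$\int_{\{L<\lambda\}}q^2\le Q_h+\sqrt2\,\lambda(f*f)(2h)+Q^{1/2}\|q(\cdot+2h)-q\|_2 .$$
Average this against $\sigma$. By (11), the average of $Q_h$ is at most $\theta Q$. By (10), the average of $\|q(\cdot+2h)-q\|_2^2$ is at most $16\sqrt\theta\,Q+4e$. With (13) we obtain
$$\int_{\{L<\lambda\}}q^2\le\theta Q+C_{M,\theta}\lambda+4\theta^{1/4}Q+2\sqrt{eQ}.$$
The estimate follows from $2\sqrt{eQ}\le\theta^{1/4}Q+\theta^{-1/4}e$.

The bound $A\le M$ was used only to control $e$ and the two mollification errors in (13). All three vanish if $\varepsilon=\tau=0$.

(c) Combine (a) and (b) with $t=\lambda=1$ and $600\,\theta^{1/4}=\frac12$, and put $\varepsilon_1=\min(\varepsilon_0,\mu)$. ∎

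**Proposition 8 (the speed stays subcritical).** *Let $0<a\le M$. There is $t_0\in(0,1]$ such that no $M$-admissible solution has $A\ge a$, $\mu\le t_0$ and $\varepsilon\le\varepsilon_1(M,\mu)$.*

*Proof.* Otherwise there are admissible solutions $f_j$ with $A_j\ge a$, $\mu_j\to0$, $\varepsilon_j\to0$ and $Q_j\le C_M$.

By (6), the measures $f_j\,dk$ are tight. Along a subsequence they converge weakly to a finite even measure $\nu$ of mass at least $a$. Then $V_j\,dk\to\nu$ and $w_j\,dk\to\nu*\nu$ weakly. Passing to the limit in $w_j\le L_{\mu_j}f_j$ and in (8) gives
$$n\nu\ge\nu*\nu\ \text{ on }\{k_1\ne0\},\qquad \nu(\operatorname{int}R_t)\le C_Mt\ \text{ for }0<t\le1. \tag{14}$$

The bound on $Q_j$ makes $f_j$ bounded in $L^2$ outside each neighbourhood of $Z$. So $\nu$ is absolutely continuous apart from possible atoms in the finite set $Z$. By (14) there is no atom at $0$. Also by (14), an atom at $z\in Z\setminus\{0\}$ forces an atom at $2z$, which is impossible for an atom of largest modulus. Hence $\nu$ has no atoms.

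Thus $\nu=F\,dk$ with $F\in L^1$, and $nF\ge F*F$ a.e. By Lemma 3 there is $\delta>0$ such that $F\ge\delta/n$ a.e. on all the boxes $B_t$, $t\le1$. By (4),
$$\int_{B_t}F\ge\delta'\sqrt{d_t},\qquad 0<t\le1,$$
with $\delta'>0$ independent of $t$.

If $c_0<1$, this contradicts $F\in L^1$, since $d_t\ge1-c_0$ and $|B_t|\to0$ as $t\to0$.

If $c_0=1$, then $d_t=t$ and $B_t\subset\operatorname{int}R_{16t}$. So (14) gives $\delta'\sqrt t\le16C_Mt$ for all small $t$, again a contradiction. ∎

**Proposition 9 (compactness).** *Let $0<t\le1$, and let $f_j$ be $M$-admissible solutions with $\tau_j=0$, $\mu_j\ge t$ and $\varepsilon_j\to0$. Then a subsequence of $(\mu_j,f_j)$ converges in $\mathbb R\times(L^1\cap L^2)$ to an element of $\mathcal S$.*

*Proof.* Constants here depend on $M$ and $t$. Proposition 7(a) gives $Q_j\le C$. Hence $\|f_j\|_2\le C$, $w_j\le C$ and $f_j\le C$. Also $q_j^2=w_jf_j\le Cf_j$. With (6), this shows that the $q_j$ are uniformly bounded and that
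$$\int_{|k|>R}(f_j+q_j^2)\le CR^{-1/2}. \tag{15}$$

Fix $\theta$. We have $E_t(h,\theta)\subset E_{\mu_j}(h,\theta)$. Since $L_t$ is continuous off $k_1=0$, the part of any fixed ball lying outside $E_t(h,\theta)$ has measure tending to zero as $h\to0$. Thus $Q_h\to0$ as $h\to0$, uniformly in $j$. By (10),
$$\limsup_{h\to0}\ \sup_j\|q_j(\cdot+2h)-q_j\|_2^2\le C\theta .$$

As $\theta$ is arbitrary, the Kolmogorov–Riesz theorem gives a subsequence along which $q_j$ converges in $L^2$. We may also assume $\mu_j\to\mu\ge t$. Then $f_j=L_{\mu_j}^{-1/2}q_j$ converges in $L^2$, and in $L^1$ by (15). The limit solves (2). It is nonzero, because $\int L_{\mu_j}f_j=A_j^2$ implies $A_j\ge t$. ∎

Propositions 8 and 9, with $\varepsilon=0$, show that
$$\mathcal S\cap\{a\le A\le M\}\ \text{ is compact whenever }0<a\le M. \tag{16}$$

## 6. Construction of the connected set

We use the following form of the Leray–Schauder continuation theorem [13, 4].

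> Let $K$ be a nonempty closed convex subset of a Banach space, and let $T:[a,M]\times K\to K$ be continuous with relatively compact range. Then $\{(A,p):T(A,p)=p\}$ contains a compact connected set meeting both $\{a\}\times K$ and $\{M\}\times K$.

**Lemma 10.** *Let $0<a<M$, and let $t_0$ be as in Proposition 8. For $0<\varepsilon\le\varepsilon_1(M,t_0)$ there is a connected set $\mathcal K_\varepsilon\subset\mathbb R\times L^1$ of $M$-admissible solutions $(\mu,f)$, with this $\varepsilon$, with $\tau=0$ and with $\mu>t_0$, such that $A(\mathcal K_\varepsilon)=[a,M]$.*

*Proof.* Let $K=\{p\in\mathcal P:\int p=1\}\subset L^1$. For $(A,p)\in[a,M]\times K$ put
$$W=A\,\rho_\varepsilon*p*p,\qquad J(\mu)=\int W/L_\mu .$$
The function $J$ is continuous and strictly decreasing, and $J(M)<1$. So there is a unique $\mu=\mu(A,p)\in[t_0,M]$ with
$$J(\mu)\le1,\qquad(\mu-t_0)(1-J(\mu))=0 .$$
These conditions are closed in $(A,p,\mu)$, so $\mu(A,p)$ is continuous. Define
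$$T(A,p)=W/L_\mu+(1-J(\mu))\gamma\ \in K .$$

The map $T$ is continuous. The functions $W$ are bounded in the Sobolev space $W^{1,1}$, and hence precompact in $L^1_{\rm loc}$. The multipliers $1/L_\mu$, $\mu\in[t_0,M]$, form a compact subset of $L^\infty$ and tend to zero uniformly as $|k|\to\infty$. So $T$ has relatively compact range, and the continuation theorem applies.

If $T(A,p)=p$, then $f=Ap$ is bounded and solves (5) with $\tau=A(1-J(\mu))$. It is therefore $M$-admissible. Proposition 8 excludes $\mu=t_0$. Hence $\mu>t_0$ and $\tau=0$. Take $\mathcal K_\varepsilon$ to be the image of the connected set of fixed points under $(A,p)\mapsto(\mu(A,p),Ap)$. ∎

**Proposition 11.** *There is a connected set $\mathcal C'\subset\mathcal S$ with $A(\mathcal C')=(0,\infty)$.*

*Proof.* Adjoin to $\mathcal S$ two points $0$ and $\infty$, with basic neighbourhoods $\{0\}\cup\{A<a\}$ and $\{\infty\}\cup\{A>M\}$. By (16), the resulting space $\overline{\mathcal S}$ is compact and Hausdorff. The function $A$ extends continuously to a map $\overline{\mathcal S}\to[0,\infty]$. Recall that two points of a compact Hausdorff space lie in the same component unless a clopen set separates them.

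Suppose a clopen set separates $0$ from $\infty$. Then $\mathcal S=\mathcal S_0\sqcup\mathcal S_\infty$ with closed sets $\mathcal S_0\supset\mathcal S\cap\{A\le a\}$ and $\mathcal S_\infty\supset\mathcal S\cap\{A\ge M\}$, for some $0<a<1<M$. Their intersections with $\{a\le A\le M\}$ are disjoint compact sets, possibly empty. These have disjoint open neighbourhoods $U_0\subset\{A<M\}$ and $U_\infty\subset\{A>a\}$ in $\mathbb R\times L^1$.

By Proposition 9, $\mathcal K_\varepsilon\subset U_0\cup U_\infty$ for small $\varepsilon$. Its points with $A=a$ lie in $U_0$, and its points with $A=M$ lie in $U_\infty$. This contradicts the connectedness of $\mathcal K_\varepsilon$.

Thus $0$ and $\infty$ lie in one component. We finish with a standard argument (compare [2]). By Zorn's lemma there is a minimal compact connected set $Y\subset\overline{\mathcal S}$ containing both points. Put $\mathcal C'=Y\setminus\{0,\infty\}$. Then $A(\mathcal C')=(0,\infty)$.

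Suppose $\mathcal C'=D_1\sqcup D_2$ with $D_1,D_2$ nonempty and relatively closed. Each $D_i\cup\{0,\infty\}$ is a proper compact subset of $Y$. By minimality it splits into disjoint compact sets $Y_i^0\ni0$ and $Y_i^\infty\ni\infty$. Then $Y=(Y_1^0\cup Y_2^0)\sqcup(Y_1^\infty\cup Y_2^\infty)$ is disconnected, a contradiction. ∎

## 7. Regularity and decay: proof of Theorem 2

Here $f\in L^1\cap L^2$ is any nonzero solution of (2) with $\mu>0$ and $f(-k)=\overline{f(k)}$. This covers both the setting of Theorem 2 and all elements of $\mathcal S$. Constants may depend on the solution. Write $f=Gw$, where $w=f*f$ and
$$G(k)=\frac1{m(k)-c}=\frac{|k_1|}{\ell(|k|)\sqrt{k_1^2+2k_2^2}-c|k_1|}\asymp\frac{|k_1|}{\ell(|k|)\,|k|}. \tag{17}$$

**Regularity.** The function $w$ is bounded and continuous, so $f$ is bounded. Put
$$N_s=\|(1+|k|)^sf\|_1+\|(1+|k|)^sf\|_\infty .$$
Since $G\le C(1+|k|)^{-1/2}$, Young's inequality gives $N_{s+1/2}\le CN_s^2$ for $s\ge0$. Hence $f$, $w$ and $mf=cf+w$ decay faster than any power. In particular $u,\ m(D)u\in H^\infty$.

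These bounds are locally uniform on $\mathcal S$. By interpolation, the map $(\mu,f)\mapsto u$ is continuous from $\mathcal S$ to every $H^s$.

**Upper bound.** Let $\delta_hF=F(\cdot+h)-F$ and $\Delta_h=\delta_h+\delta_{-h}$, with $|h|\le\frac12$. By (17), $G$ is continuous off the origin, and $|\partial^\alpha G|\le C|k|^{-|\alpha|}$ for $k_1\ne0$ and $|\alpha|\le2$. Therefore
$$|\delta_hG|\le C\min\Big(1,\frac{|h|}{|k|}\Big),\qquad
|\Delta_hG|\le C\min\Big(1,\frac{|h|^2}{|k|^2}\Big)+C\,1_{\{|k_1|\le|h|\}}\min\Big(1,\frac{|h|}{|k|}\Big). \tag{18}$$

Choose $\phi\in C_c^\infty$ with $\|G\|_\infty\|f-\phi\|_1\le\frac12$. We have
$$\delta_hf=(\delta_hG)w+G(\cdot+h)\big[(f-\phi)*\delta_hf+\delta_h\phi*f\big].$$
This gives $\|\delta_hf\|_1\le C|h|+\frac12\|\delta_hf\|_1$, so $\|\delta_hf\|_1\le C|h|$. Since $\delta_hw=f*\delta_hf$ and $\Delta_hw=-\delta_hf*\delta_{-h}f$, we get
$$\|\delta_hw\|_1+\|\delta_hw\|_\infty\le C|h|,\qquad\|\Delta_hw\|_1\le C|h|^2. \tag{19}$$

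Now use the identity
$$\Delta_hf=(\Delta_hG)w+G\Delta_hw+\delta_hG\,\delta_hw+\delta_{-h}G\,\delta_{-h}w .$$
By (18) and the decay of $w$, the first term has $L^1$ norm $O(|h|^2\log(1/|h|))$. By (18) and (19), the other terms have $L^1$ norm $O(|h|^2)$. For large $|X|$ take $h=\pi X/|X|^2$. Then
$$4|u(X)|=\Big|\int\Delta_hf\,e^{ik\cdot X}dk\Big|\le C|X|^{-2}\log|X| .$$

**Sharpness.** Let $\Phi(\xi)=\operatorname{Re}\int f(\xi,k_2)\,dk_2$. This function is continuous, and $\Phi(0)=0$. The function $u(\cdot,0)$ is integrable by the upper bound, so Fourier inversion gives
$$\Phi(\xi)=\frac1{2\pi}\int u(x,0)(1-\cos\xi x)\,dx .$$
If $\limsup_{|x|\to\infty}x^2u(x,0)/\log|x|\le0$, this implies $\Phi(\xi)\le o(\xi\log(1/\xi))$ as $\xi\downarrow0$.

On the other hand, $w(0)=\|f\|_2^2>0$ and $w$ is continuous and rapidly decreasing. By (17) there is $\delta>0$ such that, for small $\xi>0$,
$$\Phi(\xi)\ge\delta\int_0^\delta\frac{\xi\,dk_2}{\sqrt{\xi^2+k_2^2}}-C\xi\ge\frac\delta2\,\xi\log\frac1\xi .$$
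This contradiction completes the proof of Theorem 2. ∎

## 8. Proof of Theorem 1

Let $\mathcal C$ be the image of $\mathcal C'$ under $(\mu,f)\mapsto(c_0-\mu,u)$. Proposition 11 and Section 7 give smoothness, connectedness and the range of amplitudes. Part (a) holds because $f\in\mathcal P$ and $f>0$ a.e.

**Part (c).** By (16), there is $t>0$ such that $\mu\ge t$ on $\mathcal S\cap\{A=a\}$. Suppose some $\mu'\in(0,t)$ is not attained on $\mathcal C'\cap\{A<a\}$. Then
$$\mathcal C'\cap\{A<a,\ \mu<\mu'\}=\mathcal C'\cap\{A\le a,\ \mu\le\mu'\}$$
is a proper clopen subset of $\mathcal C'$. It is nonempty by (3), which contradicts connectedness.

**Pohozaev identities.** Let $(\mu,f)\in\mathcal S$. We claim that
$$\int k_j\,\partial_jm\,f^2=\tfrac13Q,\qquad j=1,2. \tag{20}$$
By (18) and (19), $w$ is Lipschitz and $f=Gw\in W^{1,1}$. So $k_jfw=k_jLf^2$ belongs to $W^{1,1}$, and its $j$th derivative has integral zero.

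Put $I_j=\int k_jw\,\partial_jf$. Since $f*(k_jf)=\frac12k_jw$, we have
$$\int k_jf\,\partial_jw=\langle f*(k_jf),\partial_jf\rangle=\tfrac12I_j .$$
Differentiating the two expressions $k_jfw$ and $k_jLf^2$ and integrating gives, respectively,
$$0=Q+\tfrac32I_j,\qquad 0=Q+\int k_j\,\partial_jm\,f^2+2I_j .$$
This proves (20).

Put $r=|k|$, $z=k_2^2/|k|^2$ and
$$\Lambda(r)=\frac{r\ell'(r)}{\ell(r)}=\frac12-\frac1{1+\beta r^2}+\frac r{\sinh2r}<1 .$$
Direct differentiation gives
$$\frac{k_1\partial_1m}m=(1-z)\Lambda-\frac{2z}{1+z},\qquad\frac{k_2\partial_2m}m=z\Lambda+\frac{2z}{1+z}.$$

**Part (b).** The bounds $c_0-\|u\|_\infty<c<c_0$ are (3). Adding the identities (20) gives
$$c\int f^2=\int\big(1-\tfrac32\Lambda\big)mf^2 .$$
If $\beta\le6$, the inequality $\sinh2r\ge2r+\frac43r^3$ yields
$$\frac23-\Lambda\ge\frac16+\frac1{1+6r^2}-\frac3{6+4r^2}=\frac{6r^4-11r^2+6}{(1+6r^2)(9+6r^2)}>0 .$$
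Hence $c>0$.

For general $\beta$, add the identities (20) with weights $3$ and $2$:
$$\int Pmf^2=\tfrac53Q=\tfrac53\int(m-c)f^2,\qquad P=(3-z)\Lambda-\frac{2z}{1+z}. \tag{21}$$
We bound $P$ in three regions.

- If $r\ge3$, then $\Lambda<\frac8{15}$, so $P\le\frac85$.
- If $z\ge\frac34$, then $P\le3-2z\le\frac32$.
- In the remaining region, $P\le3$ and $m\le\sqrt{7(1+9\beta)}\le m_*:=8\sqrt{1+\beta}$.

Consequently
$$Pm\le\tfrac85m+\tfrac75m_*\quad\text{a.e.} \tag{22}$$
Inserting this in (21) gives $-\frac53c\le\frac75m_*$. Hence $c>-m_*$.

**Part (d).** Let $\beta\ge\frac13$. By (22) and $m\le L+1$, there is $\lambda\ge1$, depending only on $\beta$, such that $Pm\le\frac{49}{30}L$ on $\{L\ge\lambda\}$.

On $\{L<\lambda\}$ the quantities $m$, $r$ and $g$ are bounded. There we have $|r\ell'|\le C(\ell-1)\le Cn$, because $\ell-1$ is analytic and vanishes only at $0$. We also have $z\le C(g-1)\le Cn$. Hence $|Pm|\le CL$ on this set, and (21) gives
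$$\tfrac1{30}Q\le C\int_{\{L<\lambda\}}q^2 .$$

By part (b), $\mu\le M:=1+m_*$. Apply Proposition 7(b) with $\varepsilon=\tau=0$, which requires no bound on $A$. For sufficiently small $\theta$ it yields $Q\le C$, with $C$ depending only on $\beta$. Since $\int u\,(m(D)-c)u=(2\pi)^2Q$, the proof is complete. ∎
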